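\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LR}[1]{{\langle #1 \rangle}}
\newcommand{\e}{\varepsilon}

\title{A short proof of well-posedness for\\ the Klein-Gordon-Zakharov system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kinoshita's theorem that the Klein-Gordon-Zakharov system in two
dimensions is locally well-posed for $s>-3/4$. The Cauchy-Schwarz inequality reduces the
necessary bilinear estimates to a bound for the volume of the intersection of three thickened
cones, and we estimate this volume in polar coordinates. The proof uses no angular
decomposition, no Strichartz estimate and no Loomis-Whitney inequality.
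\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the initial value problem for the Klein-Gordon-Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}
(\partial_t^2-\Delta+1)u=-nu, \qquad (t,x)\in[-T,T]\times\R^d,\\
(\partial_t^2-c^2\Delta)n=\Delta|u|^2,\\
(u,\partial_tu,n,\partial_tn)|_{t=0}\in H^{s+1}\times H^s\times H^s\times H^{s-1},
\end{cases}
\end{equation}
with real unknowns $u$, $n$ and $0<c<1$. The system couples Langmuir waves in a plasma to the
slower ion sound waves, and its low regularity theory rests on the gap between the two speeds.
Ozawa, Tsutaya and Tsutsumi \cite{OTT} used this gap to solve \eqref{KGZ} in the energy space
for $d=3$. For $d=2$, Tsugawa \cite{Ts} obtained local well-posedness when $s\ge-1/2$, and
Kinoshita \cite{K} reached $s>-3/4$. Pecher \cite{P} later adapted Kinoshita's method to $d=3$,
$s>-1/2$. For $d\ge4$ we refer to \cite{Ka}, \cite{KK}. Our purpose is to simplify the proof of
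Kinoshita's theorem, so $d=2$ from now on.

Put $\omega=(-\Delta)^{1/2}$ and $\omega_1=(1-\Delta)^{1/2}$. In the unknowns
$u_\pm=\omega_1u\pm i\partial_tu$ and $n_\pm=n\pm i(c\omega_1)^{-1}\partial_tn$, the system becomes
\begin{equation}\label{KGZ1}
\begin{cases}
(i\partial_t\mp\omega_1)u_\pm=\pm\frac14(n_++n_-)\,\omega_1^{-1}(u_++u_-),\\
(i\partial_t\mp c\omega_1)n_\pm=\pm\frac1{4c}\omega^2\omega_1^{-1}|\omega_1^{-1}(u_++u_-)|^2
 \mp\frac c2\omega_1^{-1}(n_++n_-),\\
(u_\pm,n_\pm)|_{t=0}=(u_{\pm0},n_{\pm0})\in H^s(\R^2)\times H^s(\R^2).
\end{cases}
\end{equation}

\begin{thm}[Kinoshita \cite{K}]\label{main}
If $0<c<1$ and $s>-3/4$, the problem \eqref{KGZ1} is locally well-posed in
$H^s(\R^2)\times H^s(\R^2)$.
\end{thm}

\begin{rem}
The statement in \cite{K} is for $-3/4<s<0$; we shall not need the upper bound. The precise
meaning of well-posedness is given in Section 5. Kinoshita also showed that the solution map is
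not $C^2$ for $s<-3/4$. That is a separate result, which we do not revisit.
\end{rem}

Let us compare the two proofs. The difficulty lies in the resonant interaction of one slow wave
with two fast ones. Following the work \cite{BHHT} on the Zakharov system, \cite{K} treats it by
the nonlinear Loomis-Whitney inequality of \cite{BCW}, \cite{BHT}. That inequality requires
three transversal surfaces, and the characteristic cones are not everywhere transversal. The
proof in \cite{K} therefore makes Whitney decompositions in the angle, localizes each piece
further, normalizes it by a linear map, and handles the nearly parallel and antiparallel
interactions separately. Kinoshita and Schippa \cite[Section 4]{KS} have since proved a global
form of the inequality by a short Cauchy-Schwarz argument, related to work of Koch and
Steinerberger \cite{KoSt}. Their version still assumes transversality, so it does not remove the
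angular decomposition. For the Zakharov system there is also a physical space approach, due to
Hu, Tu and Zhou \cite{HTZ}.

We borrow the Cauchy-Schwarz argument of \cite{KS}, in the form of Lemma \ref{CS} below, and
apply it to the whole cones. It bounds the interaction by the volume of an intersection of three
translated cones. Our main observation is that this volume is small enough even where the cones
are tangent, and is easy to estimate. In the resonant case the two fast cones meet near a plane
through the vertex of the slow cone. This plane restricts the direction of $\xi$, and in each
direction a quadratic equation restricts $|\xi|$.

As in \cite{K}, solutions are constructed in Fourier restriction spaces. For $a,s,b\in\R$, let
$X^{s,b}_a$ be the completion of $\mathcal S(\R^3)$ in the norm
\[
\|u\|_{X^{s,b}_a}=\|\LR{\xi}^s\LR{\tau+a|\xi|}^b\,\widehat u(\tau,\xi)\|_{L^2_{\tau,\xi}},
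\]
where $\widehat u$ is the space-time Fourier transform and $\LR{x}=(1+|x|^2)^{1/2}$. The space
of restrictions to $[-T,T]\times\R^2$, with the quotient norm, is denoted by $X^{s,b}_a(T)$.
Theorem \ref{main} will follow from two bilinear estimates.

\begin{thm}\label{bil}
Let $0<c<1$, $s>-3/4$, $\gamma=\min(s+\frac34,\frac12)$ and $\beta=\frac12-\frac\gamma{12}$.
For all $a_0\in\{\pm c\}$ and $a_1,a_2\in\{\pm1\}$,
\begin{align}
\|u\,(\omega_1^{-1}v)\|_{X^{s,-\beta}_{a_2}}
 &\le C\|u\|_{X^{s,\beta}_{a_0}}\|v\|_{X^{s,\beta}_{a_1}},\label{bil1}\\
\|\omega_1((\omega_1^{-1}u)(\omega_1^{-1}v))\|_{X^{s,-\beta}_{a_0}}
 &\le C\|u\|_{X^{s,\beta}_{a_1}}\|v\|_{X^{s,\beta}_{a_2}},\label{bil2}
\end{align}
where $C$ depends only on $c$ and $s$.
\end{thm}

\begin{rem}
Since $\beta<1/2$, these imply the estimates $X^{s,b}\times X^{s,b}\to X^{s,b-1+\e}$ of
\cite[Theorem 1.2]{K} for all $b>1/2$ and $\e>0$ with $b+\e\le1-\beta$.
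\end{rem}

Section 2 contains three elementary lemmas. In Section 3 we reduce Theorem \ref{bil} to a single
dyadic estimate and prove that estimate for large modulations. Section 4 treats small
modulations. Section 5 deduces Theorem \ref{main}; the standard linear estimates recalled there
are the only results we use without proof.

\section{Preliminaries}
The constants implicit in $\lesssim$ and $\sim$ depend only on $c$ and $s$. Points of
$\R\times\R^2$ are written $\zeta=(\tau,\xi)$, and $e_\theta=(\cos\theta,\sin\theta)$. We write
$\chi_E$ for the characteristic function of a set $E$ and $|E|$ for its measure. For dyadic
$N,L\ge1$, set
\[
K^a_{N,L}=\{(\tau,\xi)\mid N\le\LR{\xi}<2N,\ L\le\LR{\tau+a|\xi|}<2L\},
\qquad\text{so that}\quad -K^a_{N,L}=K^{-a}_{N,L}.
\]
Given $a_0\in\{\pm c\}$, $a_1,a_2\in\{\pm1\}$ and dyadic $N_j,L_j$, we abbreviate
$K_j=K^{a_j}_{N_j,L_j}$. The symbols $N_{\min}$, $N_{\max}$, $L_{\max}$ refer to all three
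indices, while $N^{12}_{\min}=\min(N_1,N_2)$. The quantity to be estimated is
\[
I=\sup\iint f_0(-\zeta_1-\zeta_2)f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1d\zeta_2,
\]
where the supremum is over $f_j\ge0$ vanishing outside $K_j$ with $\|f_j\|_{L^2}\le1$. The
integral equals $f_0*f_1*f_2(0)$, so it is symmetric in the three functions.

The first lemma is a continuous version of the argument in \cite[Section 4.1]{KS}.

\begin{lem}\label{CS}
Let $\{i,j,k\}=\{0,1,2\}$ and
$E_i(\zeta_j,\zeta_k)=K_i\cap(-\zeta_k-K_j)\cap(-\zeta_j-K_k)$. Then
\[
I^2\le\sup_{\zeta_j\in K_j,\ \zeta_k\in K_k}|E_i(\zeta_j,\zeta_k)|.
\]
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality,
$(f_0*f_1*f_2(0))^2\le\int_{K_i}(f_j*f_k(-\zeta))^2\,d\zeta$. Applying it again to the
convolution, and keeping both support conditions, we get
\[
(f_j*f_k(-\zeta))^2\le
\int f_j(\zeta_j)^2\chi_{K_k}(-\zeta-\zeta_j)\,d\zeta_j
\int f_k(\zeta_k)^2\chi_{K_j}(-\zeta-\zeta_k)\,d\zeta_k .
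\]
The integral of the right-hand side over $\zeta\in K_i$ is
$\iint f_j(\zeta_j)^2f_k(\zeta_k)^2|E_i(\zeta_j,\zeta_k)|\,d\zeta_jd\zeta_k$.
\end{proof}

The other two lemmas will serve to measure $E_i$.

\begin{lem}\label{area}
Let $p,q\in\R^2$ and $R>0$, let $D$ be a disc of radius $\rho$, and let $J$ be an interval. Then
\begin{align}
|\{\xi\in D\mid |\xi-p|\pm c|\xi-q|\in J\}|&\lesssim\rho|J|,\label{area1}\\
|\{\xi\in D\mid |\xi-p|+|\xi-q|\in J,\ |\xi-p|\le R\}|&\lesssim R(\rho|J|)^{1/2}.\label{area2}
\end{align}
\end{lem}

\begin{proof}
We may take $p=0$ and $q=(|q|,0)$. Write $\xi=re_\theta$ with $|\theta|\le\pi$.

The function $r\mapsto r\pm c|re_\theta-q|$ increases at rate at least $1-c$, so each ray meets
the first set in length $\lesssim|J|$. If $h=\sup_{\xi\in D}|\xi|$, then $r\le h$, and the
directions of the rays meeting $D$ have measure $\lesssim\rho/h$. This gives \eqref{area1}.

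The function $r\mapsto r+|re_\theta-q|$ is convex, and its right derivative at $0$ is at least
$1-\cos\theta\gtrsim\theta^2$. Hence the second set has area
$\lesssim R\int_{-\pi}^\pi\min(\rho,|J|\theta^{-2})\,d\theta\lesssim R(\rho|J|)^{1/2}$.
\end{proof}

\begin{lem}\label{quad}
Let $R>0$ and $0<\delta\le H$, and let $P$ be a monic quadratic polynomial with $|P(0)|\le H$.
Then
\[
|\{r\ge R\mid |P(r)|\le\delta\}|\le8R^{-1}(\delta H)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $r_1,r_2$ be the complex roots, with $|r_1|\le|r_2|$, so that $|r_1|\le H^{1/2}$. If $r$
belongs to the set and $h$ is its distance to the nearer root, then
$h^2\le h|r-r_1|\le|P(r)|\le\delta$. Therefore
$Rh\le h|r-r_1|+h|r_1|\le2(\delta H)^{1/2}$, and the set is covered by two discs of radius
$2R^{-1}(\delta H)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{bil} for $L_{\max}\gtrsim N_0$}
We begin by showing that Theorem \ref{bil} follows from the estimate
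\begin{equation}\label{dyadic}
I\lesssim B\,\min\Bigl(1,\frac{N_0}{L_{\max}}\Bigr)^{1/2}(L_0L_1L_2)^{1/2},
\qquad B=N_0^{-1/2}(N^{12}_{\min})^{1/2}N_{\min}^{1/4},
\end{equation}
for all choices of $a_j$, $N_j$, $L_j$.

Under the pairing $\int uv\,dtdx$, the dual of $X^{s,-\beta}_a$ is $X^{-s,\beta}_{-a}$. By
Plancherel's theorem and dyadic decomposition, \eqref{bil1} and \eqref{bil2} therefore hold
provided that, for all signs,
\begin{equation}\label{sum}
\sum_{N_0,N_1,N_2}\ \sum_{L_0,L_1,L_2}(W_1+W_2)(L_0L_1L_2)^{-\beta}I\lesssim1,
\end{equation}
where $W_1=N_0^{-s}N_1^{-1-s}N_2^s$ and $W_2=N_0^{1+s}(N_1N_2)^{-1-s}$. Unless $I=0$, the two
largest of the $N_j$ are comparable. Writing $M=N_{\min}$ and $N=N_{\max}$, we then have, up to
constants,
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & B & W_1 & W_2\\ \hline
N_0=M & M^{-1/4}N^{1/2} & M^{-s}N^{-1} & M^{1+s}N^{-2-2s}\\
N_1=M & M^{3/4}N^{-1/2} & M^{-1-s} & M^{-1-s}\\
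N_2=M & M^{3/4}N^{-1/2} & M^{s}N^{-1-2s} & M^{-1-s}
\end{array}
\]
Each of the six products $BW_1$, $BW_2$ is either $M^{-s-1/4}N^{-1/2}$ or $(MN^{-2})^{s+3/4}$.
Both are at most $N^{-\gamma}$, and $\gamma>0$ because $s>-3/4$. Moreover,
\[
\min(1,N_0/L_{\max})^{1/2}\le(N/L_{\max})^{\gamma/2}\le N^{\gamma/2}(L_0L_1L_2)^{-\gamma/6}.
\]
So \eqref{dyadic} bounds the general term of \eqref{sum} by a constant times
$N_{\max}^{-\gamma/2}(L_0L_1L_2)^{-\gamma/12}$, which is summable.

It remains to prove \eqref{dyadic}. The next proposition does so when $L_{\max}\ge\eta N_0$, for
any fixed $\eta=\eta(c)>0$. It takes the place of the bilinear estimates in
\cite[Theorem 2.1]{Sel} and \cite[Proposition 2.2]{K}, of which it is a weaker form.

\begin{prop}\label{high}
For all $a_j$, $N_j$, $L_j$ we have
\[
I^2\lesssim N^{12}_{\min}N_{\min}^{1/2}\,\frac{L_0L_1L_2}{L_{\max}}
=B^2\frac{N_0}{L_{\max}}L_0L_1L_2.
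\]
\end{prop}

\begin{proof}
Apply Lemma \ref{CS} with $i=0$ if $a_1=-a_2$, and with $i=1$ if $a_1=a_2$. In both cases $E_i$
is an intersection of translates of $K^{b_l}_{N_l,L_l}$, $l=0,1,2$, where $|b_0|=c$ and
$b_1=-b_2\in\{\pm1\}$. Thus there are points $(t_l,p_l)\in\R\times\R^2$ such that on $E_i$
\[
|\xi-p_l|\le2N_l,\qquad \bigl|\tau-t_l+b_l|\xi-p_l|\bigr|\le2L_l\qquad(l=0,1,2).
\]
Let $L_j\le L_k$, with $j\ne k$, be the two smallest of $L_0,L_1,L_2$. For each $\xi$, the
variable $\tau$ lies in an interval of length $4L_j$. The variable $\xi$ lies in a disc of radius
$2N_{\min}$, and
\[
b_j|\xi-p_j|-b_k|\xi-p_k|
\]
lies in a fixed interval of length $8L_k$. If $0\in\{j,k\}$, such $\xi$ fill an area
$\lesssim N_{\min}L_k$ by \eqref{area1}. If $\{j,k\}=\{1,2\}$, then $b_j=-b_k$, and
\eqref{area2} with $R=2N^{12}_{\min}$ gives an area
$\lesssim N^{12}_{\min}(N_{\min}L_k)^{1/2}$. In either case
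$|E_i|\lesssim N^{12}_{\min}N_{\min}^{1/2}L_jL_k$.
\end{proof}

\section{Proof of Theorem \ref{bil} for $L_{\max}\ll N_0$}
We now suppose that $I\ne0$ and $L_{\max}\le\eta N_0$. Here $\eta\le(1-c)/24$ will be taken small
in terms of $c$, and the implicit constants in this section do not depend on it. The following
consequence of $c<1$ is also used in \cite[Sections 3 and 4]{K}.

\begin{lem}\label{res}
Under these assumptions $a_1=-a_2$ and $N_0\lesssim N_1\sim N_2$. Moreover,
$N_j/2\le|\xi|\le2N_j$ on each $K_j$.
\end{lem}

\begin{proof}
Choose $\zeta_j\in K_j$ with $\zeta_0+\zeta_1+\zeta_2=0$, and put $S=|\xi_1|+|\xi_2|$. Since
$N_0\ge1/\eta\ge2$, we have $S\ge|\xi_0|\ge N_0/2$. Adding the three quantities
$\tau_j+a_j|\xi_j|$, we find
\[
\bigl|a_1|\xi_1|+a_2|\xi_2|\bigr|\le c|\xi_0|+6L_{\max}\le(c+12\eta)S\le\tfrac{1+c}2S.
\]
This forces $a_1=-a_2$ and $\min(|\xi_1|,|\xi_2|)\ge\frac{1-c}4S\ge3$. Hence
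$N_0\lesssim S\sim N_1\sim N_2$. Also every $N_j$ is at least $2$, which gives the last assertion.
\end{proof}

In particular $B^2\sim N_1N_0^{-1/2}$. By Lemma \ref{CS}, the next proposition therefore gives
\eqref{dyadic} in the remaining case.

\begin{prop}\label{low}
If $\eta$ is small enough, then for all $\zeta_1\in K_1$ and $\zeta_2\in K_2$,
\[
|E_0(\zeta_1,\zeta_2)|\lesssim N_1N_0^{-1/2}L_0L_1L_2.
\]
\end{prop}

\begin{proof}
By symmetry we may assume $L_1\le L_2$, so that $L_{\max}=\max(L_0,L_2)$. We may also assume that
$E=E_0(\zeta_1,\zeta_2)$ is not empty. Its points will be written $\zeta=(\tau,\xi)$ with
$\xi=re_\theta$ and $N_0/2\le r\le2N_0$.

Let $Q(\tau,\xi)=|\xi|^2-\tau^2$. Factoring $Q$ shows that $|Q|\lesssim N_1L_j$ on $\pm K_j$ for
$j=1,2$. Thus, for $\zeta\in E$,
\begin{equation}\label{Q}
|Q(\zeta_1)|+|Q(\zeta+\zeta_2)|\lesssim N_1L_1,\qquad
|Q(\zeta_2)|+|Q(\zeta+\zeta_1)|\lesssim N_1L_2.
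\end{equation}

We first restrict $\theta$. We have the identity
\[
Q(\zeta+\zeta_1)-Q(\zeta_1)-Q(\zeta+\zeta_2)+Q(\zeta_2)
=2\xi\cdot(\xi_1-\xi_2)-2\tau(\tau_1-\tau_2).
\]
Since $a_1=-a_2$ and $\eta$ is small,
$|\tau_1-\tau_2|\ge|\xi_1|+|\xi_2|-4L_{\max}\gtrsim N_1$. Put
$v=(\xi_1-\xi_2)/(\tau_1-\tau_2)$. From \eqref{Q} and from $\zeta\in K_0$ we obtain, respectively,
\begin{equation}\label{lines}
|\tau-(v\cdot e_\theta)r|\lesssim L_2,\qquad|\tau+a_0r|\lesssim L_0 .
\end{equation}
Consequently
\begin{equation}\label{angle}
|v\cdot e_\theta+a_0|\lesssim L_{\max}/N_0\le\eta .
\end{equation}
For small $\eta$ this gives $c/2\le|v\cdot e_\theta|\le(1+c)/2$ on $E$. In particular
$|v|\ge c/2$, so \eqref{angle} confines the cosine of the angle between $v$ and $e_\theta$ to an
interval of length $\lesssim L_{\max}/N_0$. As $\arccos$ is H\"older continuous of order $1/2$,
the angles $\theta$ occurring in $E$ lie in a set of measure $\lesssim(L_{\max}/N_0)^{1/2}$.

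Fix such a $\theta$. To restrict $\tau$ we use the better of the two bounds in \eqref{lines}. Let
$\kappa=-a_0$ if $L_0\le L_2$, and $\kappa=v\cdot e_\theta$ otherwise, and put
$\lambda=\tau-\kappa r$. Then
\[
|\lambda|\lesssim\min(L_0,L_2),\qquad 1-\kappa^2\sim1,\qquad d\zeta=r\,dr\,d\lambda\,d\theta .
\]

Finally, fix $\lambda$ as well, and consider
\[
P(r)=Q\bigl((\kappa r+\lambda,re_\theta)+\zeta_2\bigr).
\]
This is a quadratic polynomial in $r$ with leading coefficient $1-\kappa^2$. By \eqref{Q}, it
satisfies $|P(r)|\lesssim N_1L_1$ at points of $E$, and
\[
|P(0)|=|Q(\zeta_2)-2\lambda\tau_2-\lambda^2|\lesssim N_1L_2 .
\]
Lemma \ref{quad}, applied to $P/(1-\kappa^2)$ with $R=N_0/2$, confines $r$ to a set of measure
$\lesssim N_0^{-1}N_1(L_1L_2)^{1/2}$.

Integrating in $r$, $\lambda$ and $\theta$, and using $r\le2N_0$, we conclude that
\[
|E|\lesssim N_1(L_1L_2)^{1/2}\cdot\min(L_0,L_2)\cdot\Bigl(\frac{L_{\max}}{N_0}\Bigr)^{1/2}
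\le N_1N_0^{-1/2}L_0L_1L_2 .
\]
The last step uses $L_2\le L_{\max}$ and $\min(L_0,L_2)L_{\max}=L_0L_2$.
\end{proof}

We have now proved \eqref{dyadic} in all cases, and with it Theorem \ref{bil}.

\section{Proof of Theorem \ref{main}}
Let $\beta$ be as in Theorem \ref{bil}, and put $b=\frac12+\frac\gamma{24}$ and
$\mu=1-b-\beta=\frac\gamma{24}$. We look for $w=(u_+,u_-,n_+,n_-)$ in
\[
Y_T=X^{s,b}_{1}(T)\times X^{s,b}_{-1}(T)\times X^{s,b}_{c}(T)\times X^{s,b}_{-c}(T).
\]
We prove Theorem \ref{main} in the following form. \emph{For every $R>0$ there is $T>0$ such that
every datum $w_0\in(H^s)^4$ of norm at most $R$ gives rise to a unique solution $w\in Y_T$ of
\eqref{KGZ1}. The solution belongs to $C([-T,T];(H^s)^4)$, and the map $w_0\mapsto w$ is
Lipschitz into both spaces.}

Let $U_a(t)=e^{-ita\omega_1}$. Since $0\le\LR\xi-|\xi|\le1$, the space $X^{s,b}_a$ is, with an
equivalent norm, the Fourier restriction space of the group $U_a$. We recall the standard linear
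theory from \cite[Section 2]{GTV} and \cite[Section 2.6]{Tao}. For $0<T\le1$, the space
$X^{s,b}_a(T)$ embeds continuously in $C([-T,T];H^s)$, and
\begin{equation}\label{lin}
\|U_a(t)\phi\|_{X^{s,b}_a(T)}\lesssim\|\phi\|_{H^s},\qquad
\Bigl\|\int_0^tU_a(t-t')F(t')\,dt'\Bigr\|_{X^{s,b}_a(T)}\lesssim T^\mu\|F\|_{X^{s,-\beta}_a(T)}.
\end{equation}

Write the Duhamel formulation of \eqref{KGZ1} as $w=\Gamma w$. Complex conjugation maps
$X^{s,b}_a$ isometrically onto $X^{s,b}_{-a}$, and the symbol of $\omega^2\omega_1^{-1}$ is
bounded by that of $\omega_1$. Since $b>\beta$, Theorem \ref{bil} therefore controls every
quadratic term in \eqref{KGZ1}. For the linear term we have
$\|\omega_1^{-1}n\|_{X^{s,-\beta}_a}\lesssim\|n\|_{L^2_tH^s_x}\lesssim\|n\|_{X^{s,b}_{a'}}$ for
any $a$ and $a'$. Applying these bounds to extensions and using \eqref{lin}, we get
\begin{align}
\|\Gamma w\|_{Y_T}&\le C\|w_0\|_{H^s}+CT^\mu(1+\|w\|_{Y_T})\|w\|_{Y_T},\notag\\
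\|\Gamma w-\Gamma w'\|_{Y_T}&\le CT^\mu(1+\|w\|_{Y_T}+\|w'\|_{Y_T})\|w-w'\|_{Y_T}.\label{diff}
\end{align}
If $CT^\mu(1+4CR)\le1/2$, then $\Gamma$ is a contraction of the closed ball of radius $2CR$ in
$Y_T$. Its fixed point solves \eqref{KGZ1}, and the fixed points for two data satisfy
$\|w-w'\|_{Y_T}\le2C\|w_0-w_0'\|_{H^s}$.

Suppose that two solutions in $Y_T$, of any size, agree at a time $t_0\in(-T,T)$. By
\eqref{diff}, translated to a sufficiently short interval around $t_0$, they agree on that
interval. The set of times at which they agree is thus open and closed in $(-T,T)$, and
uniqueness in $Y_T$ follows. \qed

\begin{rem}
If the data come from real data for \eqref{KGZ}, then
$(\overline{u_-},\overline{u_+},\overline{n_-},\overline{n_+})$ solves the same problem as $w$,
and so equals $w$. Hence $u=\frac12\omega_1^{-1}(u_++u_-)$ and $n=\frac12(n_++n_-)$ form a real
solution of \eqref{KGZ}.
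\end{rem}

\end{document}
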